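\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Moduli of simple and of generic right-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple right-symmetric (pre-Lie) algebras of dimension $n$, over an algebraically closed field of any characteristic, are shown to depend on $n^3/12+O(n^{5/2})$ parameters. For large $n$ this is more than the number of parameters of all complex Lie algebras of dimension $n$. The variety of all $n$-dimensional right-symmetric algebras has, for large $n$, a unique component of maximal dimension. Its dimension is calculated exactly. Its generic point is a square-zero extension of a simple algebra of dimension $\lceil 2n/3\rceil$.
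\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $\K$ be an algebraically closed field of characteristic $p\ge0$. A product $\circ$ on a vector space over $\K$ is \emph{right-symmetric} \cite{Vi} if
\begin{equation}\label{rs}
(z\circ x)\circ y-(z\circ y)\circ x=z\circ[x,y],\qquad\text{where } [x,y]=x\circ y-y\circ x .
\end{equation}
Matrix algebras and algebras of vector fields are the standard examples. Another one will be important for us. Take a space $T$ of dimension $h-1\ge1$ with a nondegenerate symmetric form $\beta$, and multiply in $P_h=T\oplus\K e$ by
$$x\circ y=\beta(x,y)e,\quad x\circ e=x,\quad e\circ x=0,\quad e\circ e=2e\qquad(x,y\in T).$$
This algebra is simple. Its real form belongs to the convex domain bounded by a paraboloid \cite{Vi}, \cite{Bu1}.

Dzhumadil'daev \cite{Dz} constructed the cohomology and deformation theory of right-symmetric algebras and found that simple algebras need not be rigid. For example, in characteristic $0$ the matrix algebra $gl_k$ has a $(k^2-1)$-dimensional space of local deformations, all unobstructed. This raises the global questions. How many simple right-symmetric algebras are there, and what does a generic right-symmetric algebra look like? Simple algebras have been classified in the Novikov case \cite{Ze}, \cite{Xu}, in small dimensions, and in some special classes \cite{Bu1}, \cite{PUZ}. The irreducible components of the variety of right-symmetric algebras have been studied in small dimensions \cite{BB}, \cite{KKP}. We know of no earlier answer to either question in large dimension, even to leading order.

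Let $\RS_n\subset\K^{n^3}$ be the variety of right-symmetric products on an $n$-dimensional space, and let $\RS_n^{simple}$ be its open subset of simple algebras. Our main result (theorem \ref{simple}) is
$$\dim \RS_n^{simple}=\frac{n^3}{12}+O(n^{5/2}).$$
Isomorphism classes have dimension at most $n^2$, so the same formula gives the number of parameters up to isomorphism. By Neretin's theorem \cite{Ne}, complex Lie algebras of dimension $n$ depend on $\frac2{27}n^3+O(n^{8/3})$ parameters. Since $\frac1{12}>\frac2{27}$, the \emph{simple} right-symmetric algebras have more moduli than \emph{all} Lie algebras. The bound is attained by explicit algebras attached to trilinear forms. They show that a classification of simple right-symmetric algebras would contain a classification of cubic forms in any number of variables.

For the whole variety we obtain an exact answer (theorem \ref{all}). If $n$ is large and $h=\lceil 2n/3\rceil$, then
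$$\dim\RS_n=h^2(n-h)+\frac{h^2+3h-2}{2},$$
and exactly one component has this dimension. Its generic algebra is not nilpotent. It is an extension of $P_h$ by $n-h$ copies of a one-dimensional module. We do not compute how large $n$ has to be, and for simple algebras we do not determine the lower order terms.

Both upper bounds come from a study of $2$-cocycles at a generic point of a component. We require a cocycle to vanish on more and more generic vectors and watch the span of its values. For a simple algebra each new vector has to shrink a suitable span of this kind, since otherwise the span would be an ideal. This produces the constant $1/12$.

The idea of recovering a product from a small set of elements is due to Sims \cite{Si}. It was adapted to algebras by Neretin \cite{Ne} and Poonen \cite{Po}. Sets of size about $\sqrt n$ occur in the refinement of Newman and Seeley, see \cite{BM}. For recent sharp results on $p$-groups see \cite{LQ}. Lemma \ref{values} is a variant of the rank argument of Flanders \cite{Fl}. Adjoining a grading element to an algebra with a Hessian form, as we do in section \ref{forms}, is a known device \cite{Vi}, \cite{Sh}, \cite{Mi}. For the general background see \cite{Bu2}.

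\section{Right-symmetric algebras and their varieties.}

\subsection{Products and cocycles}
Fix a space $V$ of dimension $n\ge2$. The identity (\ref{rs}) defines a closed subset $\RS_n$ of $\mathrm{Hom}(V\otimes V,V)$. Grassmannians are complete, so the products having an ideal other than $0$ and $V$ form a closed set. Its complement in $\RS_n$ is $\RS_n^{simple}$.

For a bilinear map $\delta$ put $\delta^-(x,y)=\delta(x,y)-\delta(y,x)$. A tangent vector $\delta$ to $\RS_n$ at the product $\circ$ satisfies the linearization of (\ref{rs}):
\begin{equation}\label{coc}
\delta(z\circ x,y)+\delta(z,x)\circ y-\delta(z\circ y,x)-\delta(z,y)\circ x
=\delta(z,[x,y])+z\circ\delta^-(x,y).
\end{equation}
This is the condition $\delta\in Z^2_{rsym}(A,A)$ of \cite{Dz}, for $A=(V,\circ)$. We call such a $\delta$ a \emph{cocycle}.

For subspaces $S,S'$, expressions such as $S\circ S'$, $[S,S']$ and $\delta(S,S')$ denote linear spans. The symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in $\K$.

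\subsection{Simple algebras attached to trilinear forms}\label{forms}
Let $n\ge5$, $a=\lfloor n/2\rfloor$ and $d=n-1-a$. Let $T$ be a space of dimension $a$ with basis $t_1,\dots,t_d$, supplemented by a vector $t_0$ if $n$ is even. Let $D\subseteq T^*$ be spanned by $t_1^*,\dots,t_d^*$. Denote by $\mathcal C$ the space of trilinear forms $c$ on $T$ such that $c(x,y,\cdot)\in D$ and
\begin{equation}\label{c}
c(z,x,y)-c(z,y,x)=c(x,y,z)-c(y,x,z)
\end{equation}
for all $x,y,z\in T$. Symmetric forms satisfy (\ref{c}), and so do forms that are alternating in the first and third arguments.

For $c\in\mathcal C$ define a product on $A_c=T\oplus D\oplus\K e$ by
$$x\circ y=c(x,y,\cdot),\qquad x\circ\xi=\xi\circ x=\xi(x)e,\qquad \xi\circ\eta=0,$$
$$x\circ e=x,\qquad \xi\circ e=2\xi,\qquad e\circ e=3e,\qquad e\circ x=e\circ\xi=0,$$
where $x,y\in T$ and $\xi,\eta\in D$.

\begin{prp}\label{lower}
i) The algebras $A_c$ are right-symmetric, and $\dim\mathcal C\ge n^3/12-O(n^2)$.

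ii) $A_c$ is simple for all $c$ in a dense open subset of $\mathcal C$.

iii) If $n$ is odd and $p\ne2,3$, then every $A_c$ is simple, and $A_c\cong A_{c'}$ if and only if $c'\in GL(T)c$.
\end{prp}

{\bf Proof.} i) Give $T$, $D$, $e$ the degrees $1,2,3$. Right multiplication by $e$ is the degree operator. If $u\in T\oplus D$ has degree $i$, then right multiplication by $u$ raises degrees by $i$, and $[u,e]=iu$. Hence (\ref{rs}) holds when $x$ or $y$ is $e$. Let $x,y\in T\oplus D$ and $z$ be homogeneous. Since $[x,y]\in D$, all terms of (\ref{rs}) vanish by degree unless $x,y,z\in T$. In that case (\ref{rs}) is (\ref{c}).

The equation (\ref{c}) is alternating in $x,y$, and its cyclic sum is $0=0$. So it imposes at most $a\binom a2-\binom a3=(a^3-a)/3$ independent conditions on $c$. The requirement $c(x,y,\cdot)\in D$ adds at most $a^2$ conditions. Thus $\dim\mathcal C\ge(2a^3+a)/3-a^2$.

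ii) Simplicity is an open condition, so one example is enough. In coordinates, take $c(x,y,z)=\sum_{i=1}^dx_iy_iz_i$, and add $y_0(x_1z_2-x_2z_1)$ if $n$ is even. Let $I$ be an ideal with a nonzero element $u=x+\xi+\kappa e$. We claim that $e\in I$.

If $\eta(x)\neq0$ for some $\eta\in D$, use $u\circ\eta=\eta(x)e$. If $x=0$ and $\xi\ne0$, use $u\circ y=\xi(y)e$ with $y\in T$. If $x=\xi=0$, the claim is clear. Up to a scalar there remains the case $x=t_0$, with $n$ even. Then $t_1\circ u=\kappa t_1+t_2^*+\xi(t_1)e$ is an element of $I$ of one of the first two kinds.

Now $I$ contains $T\circ e=T$ and $T\circ T=D$, so $I=A_c$.

iii) For odd $n$ the proof of $e\in I$ does not depend on $c$, and $T\circ e=T$, $D\circ e=D$. So $A_c$ is simple. We have $[A_c,A_c]=T\oplus D$, and $\K e$ is the set of all $u$ with $u\circ[A_c,A_c]=0$. The vector $e$ is the only nonzero $u\in\K e$ with $u\circ u=3u$. Therefore an isomorphism fixes $e$. It then preserves the eigenspaces $T$ and $D=T^*$ of right multiplication by $e$, as well as the pairing between them. So it comes from an element of $GL(T)$. The converse is clear. $\bullet$

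\subsection{Extensions of the algebra $P_h$}\label{ext}
We shall meet products written in the form
\begin{equation}\label{nf}
x\circ y=\lambda(y)x+\sigma(x)y+x*y,\qquad\lambda,\sigma\in V^*,
\end{equation}
where the bilinear map $*$ has a relatively small image. In this situation put
$$\tau=\lambda-\sigma,\qquad\br{x,y}=x*y-y*x,\qquad N(w,y)=w*y-\tau(y)w .$$
Then $[x,y]=\tau(y)x-\tau(x)y+\br{x,y}$.

\begin{lm}\label{ident}
The product (\ref{nf}) is right-symmetric if, for all $x,y,z\in V$,
\begin{gather}
\sigma(z*x)=-\sigma(z)\lambda(x),\qquad\lambda([x,y])=0,\label{ab}\\
N(z*x,y)-N(z*y,x)=z*\br{x,y}.\label{N}
\end{gather}
These conditions are also necessary if $V*V$ has codimension at least $3$.
\end{lm}

{\bf Proof.} Put $\omega(z,x)=\sigma(z*x)+\sigma(z)\lambda(x)$. On substituting (\ref{nf}), the difference of the two sides of (\ref{rs}) becomes
$$\omega(z,x)y-\omega(z,y)x-\lambda([x,y])z+\{N(z*x,y)-N(z*y,x)-z*\br{x,y}\}.$$
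The term in braces lies in $V*V$. For the necessity, note that the triples $x,y,z$ which are independent modulo $V*V$ are dense. $\bullet$

From now on
$$h=\lceil2n/3\rceil,\qquad\psi(j)=j^2(n-j)+\frac{j^2+3j-2}2 .$$
Choose subspaces $D\subset W\subset V$ of dimensions $n-h$ and $n-h+1$. Choose $\lambda\in V^*$ with $\lambda(D)=0$, and a bilinear map $*:V\times V\to W$ such that
\begin{equation}\label{fam}
w*y=\lambda(y)w\quad(w\in W,\ y\in V),\qquad V*D=0,\qquad\br{V,V}\subseteq D .
\end{equation}
Let $Y_n$ be the closure of the set of all products $x\circ y=\lambda(y)x+x*y$ obtained in this way.

\begin{prp}\label{Y}
For large $n$ the set $Y_n$ is an irreducible subvariety of $\RS_n$ of dimension $\psi(h)$. In its generic algebra $D$ is an ideal, $V\circ D=0$, $w\circ y=2\lambda(y)w$ for $w\in D$, and $V/D\cong P_h$.
\end{prp}

{\bf Proof.} The products are right-symmetric by lemma \ref{ident}. Put $a=h-1$, $d=n-h$, and write $V=T\oplus\K e\oplus D$ with $W=\K e\oplus D$. By (\ref{fam}) the map $*$ is determined by two independent pieces of data. The first is its restriction to $T\times T$, which is arbitrary subject to being symmetric modulo $D$. The second is the linear map $x\mapsto\br{x,e}$ from $T$ to $D$, which is arbitrary. So $*$ runs over an affine space of dimension $a^2d+\binom{a+1}2+ad$. The flag $D\subset W$ contributes $hd+a$ parameters, and $\lambda$ contributes $h$. The parameter variety is thus irreducible, and its dimension is the sum of these numbers, namely $\psi(h)$.

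For generic parameters $V*V=W$ and $\br{V,V}=D$. If two such sets of parameters give the same product, then $(\lambda-\lambda')(y)x\in W+W'\ne V$ for all $x,y$. Hence $\lambda=\lambda'$, and the two sets coincide. So $\dim Y_n=\psi(h)$.

Generically we may normalize $\lambda(e)=1$ and take $T\subset\ker\lambda$. Then (\ref{fam}) gives the stated action on $D$, and modulo $D$ it gives the multiplication table of $P_h$. $\bullet$

\section{Cocycles at a generic point.}\label{gen}

\subsection{Generic elements}
Let $X$ be an irreducible component of $\RS_n$, with its reduced structure. Extension of an algebraically closed ground field changes neither the components, nor their dimensions, nor the locus of simple algebras. So we may assume that $X$ is defined over an algebraically closed subfield $k$ over which $\K$ has infinite transcendence degree.

Fix a generic point $\mu$ of $X$ over $k$, and write $x\circ y=\mu(x,y)$. It is a smooth point. The tangent space $\U_0$ to $X$ at $\mu$ consists of cocycles, is defined over $k(\mu)$, and has dimension $\dim X$.

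Choose vectors $x_1,x_2,\ldots\in V$ whose coordinates are algebraically independent over $k(\mu)$. Put
$$k_j=k(\mu,x_1,\dots,x_j),\qquad S_j=\spn(x_1,\dots,x_j),$$
$$\U_j=\{\delta\in\U_0:\ \delta(S_j,V)=\delta(V,S_j)=0\}.$$
The tuple $(\mu,x_1,\dots,x_j)$ is a generic point of $X\times V^j$. Any space constructed from it by linear algebra is defined over $k_j$. A polynomial equation with coefficients in $k_j$ that holds at $(x_{j+1},\dots,x_{j+t})$ holds on all of $V^t$. In particular, these $t$ vectors are independent modulo any subspace of codimension at least $t$ that is defined over $k_j$.

\subsection{Kernels and values of cocycles}

\begin{lm}\label{kernels}
Let $\delta\in\U_j$. Then
\begin{equation}\label{equiv}
\delta(z,x)\circ v=\delta(z\circ v,x)+\delta(z,[x,v])\qquad(v\in S_j,\ x,z\in V),
\end{equation}
and $\delta(S_j\circ S_j,V)=0$, $\delta(V,[S_j,S_j])=0$.
\end{lm}

{\bf Proof.} Setting $y=v$ in (\ref{coc}) gives (\ref{equiv}). The other two statements are the cases $z\in S_j$ and $x\in S_j$ of (\ref{equiv}). $\bullet$

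Put $\nu=\lfloor\sqrt n\rfloor+1$ and
$$m=2\nu,\qquad W_0=S_m\circ S_m,\qquad D_0=[S_m,S_m]\subseteq W_0 .$$
Each of the vectors $x_1,\dots,x_m$ imposes at most $2n^2$ linear conditions on $\delta$. Hence
\begin{equation}\label{over}
\dim X\le\dim\U_m+4n^{5/2}+4n^2 .
\end{equation}

\begin{lm}\label{values}
If $\delta\in\U_m$, then $\delta(V,V)\subseteq W_0$ and $\delta^-(V,V)\subseteq D_0$.
\end{lm}

{\bf Proof.} Consider the $\nu^2$ products $x_i\circ x_j$ with $i\le\nu<j\le m$. Let $P$ be a set of pairs $(i,j)$ indexing a basis of their span. Since $\nu^2>n$, some pair $(i_0,j_0)$ in this range is not in $P$. The polynomial map
$$\Omega(\mu',x'_1,\dots,x'_m)=\mu'(x'_{i_0},x'_{j_0})\wedge\bigwedge_{(i,j)\in P}\mu'(x'_i,x'_j)$$
vanishes at the generic point of $X\times V^m$. So it vanishes on all of $X\times V^m$.

Let $y,z\in V$ and $\varepsilon\in\K$. Take $x'_{i_0}=x_{i_0}+\varepsilon y$, $x'_{j_0}=x_{j_0}+\varepsilon z$, and $x'_i=x_i$ for the other indices. Then $\delta(x'_{i_0},x'_{j_0})=\varepsilon^2\delta(y,z)$. For $(i,j)\in P$ we have $\delta(x'_i,x'_j)=0$, because one of the arguments lies in $S_m$. Differentiating $\Omega$ at $\mu$ in the direction $\delta$, we get
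$$\varepsilon^2\,\delta(y,z)\wedge\bigwedge_{(i,j)\in P}x'_i\circ x'_j=0$$
for all $\varepsilon$. Divide this polynomial identity by $\varepsilon^2$ and put $\varepsilon=0$. We obtain $\delta(y,z)\in W_0$.

The same argument with commutators in place of products gives $\delta^-(y,z)\in D_0$. $\bullet$

Put $a=n-\dim W_0$. By lemma \ref{kernels} and genericity,
\begin{equation}\label{left}
\begin{gathered}
\text{for $0\le t\le a$, all $\delta\in\U_{m+t}$ vanish on $(W_0+S_{m+t})\times V$,}\\
\text{and $W_0+S_{m+t}$ has codimension at most $a-t$.}
\end{gathered}
\end{equation}
In particular, $\U_{m+a}=0$.

\section{Deformations of simple right-symmetric algebras.}

\subsection{Balanced spaces of cocycles}
We keep the notation of section \ref{gen}. For a subspace $\V\subseteq\U_m$ put
$$I(\V)=\sum_{\delta\in\V}\delta(V,V),\qquad I^-(\V)=\sum_{\delta\in\V}\delta^-(V,V).$$
Call $\V$ \emph{balanced} if $I(\V)=I^-(\V)$. Let
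$$\V'=\{\delta\in\V:\ \delta(V,V)\subseteq I^-(\V)\}.$$
Then $\V'=\V$ exactly when $\V$ is balanced. So the chain $\V\supseteq\V'\supseteq\V''\supseteq\cdots$ stops at a balanced space, possibly zero, which we denote by $\V^\flat$. If $\V$ is defined over $k_j$, then so is $\V^\flat$.

\begin{lm}\label{peel}
If $\V\subseteq\U_{m+t}$ and $0\le t\le a$, then
$$\dim\V/\V^\flat\le\bigl(\dim I(\V)-\dim I(\V^\flat)\bigr)\binom{a-t+1}2 .$$
\end{lm}

{\bf Proof.} Modulo $I^-(\V)$, every $\delta\in\V$ is a symmetric bilinear map. By (\ref{left}) and symmetry, this map vanishes when either argument lies in a fixed subspace of codimension at most $a-t$. Therefore
$$\dim\V/\V'\le\bigl(\dim I(\V)-\dim I^-(\V)\bigr)\binom{a-t+1}2 .$$
Since $I(\V')\subseteq I^-(\V)$, the lemma follows by adding these inequalities along the chain. $\bullet$

The next lemma is the only place where simplicity is used in the upper bound.

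\begin{lm}\label{descent}
Suppose that $(V,\circ)$ is simple. Let $j\ge m$, and let $\V\subseteq\U_j$ be a nonzero balanced space defined over $k_j$. Then $I(\V\cap\U_{j+1})$ is a proper subspace of $I(\V)$.
\end{lm}

{\bf Proof.} Put $I=I(\V)$ and assume that $I(\V\cap\U_{j+1})=I$. Formula (\ref{equiv}), applied to the elements of $\V\cap\U_{j+1}$, shows that $I\circ x_{j+1}\subseteq I$. The space $I$ is defined over $k_j$, so $I\circ V\subseteq I$.

Now take any $\delta\in\V$. All terms of (\ref{coc}) other than $z\circ\delta^-(x,y)$ lie in $I$. Hence this term lies in $I$ too, that is, $V\circ I^-(\V)\subseteq I$. As $\V$ is balanced, $I$ is a two-sided ideal.

It is nonzero, and $I\subseteq W_0$ by lemma \ref{values}. Moreover $W_0\ne V$, because $\V\ne0$ and $\delta(W_0,V)=0$ for $\delta\in\V$. This contradicts simplicity. $\bullet$

\subsection{The number of parameters}

\begin{thm}\label{simple}
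There is an absolute constant $C$ such that, over any algebraically closed field and for all $n\ge5$,
$$\frac{n^3}{12}-Cn^2\le\dim\RS_n^{simple}\le\frac{n^3}{12}+4n^{5/2}+Cn^2 .$$
\end{thm}

{\bf Proof.} The map $c\mapsto A_c$ is injective and affine linear. So the lower bound follows from proposition \ref{lower}.

Let $X$ be a component of $\RS_n$ that meets $\RS_n^{simple}$. Its generic point $\mu$ is simple. By (\ref{over}) it is enough to prove that $\dim\U_m\le n^3/12+O(n^2)$. Define
$$\V_0=\U_m^\flat,\qquad\V_{t+1}=(\V_t\cap\U_{m+t+1})^\flat,\qquad d_t=\dim I(\V_t).$$
Then $\V_t$ is a balanced subspace of $\U_{m+t}$, defined over $k_{m+t}$. Let $J$ be the least $t$ with $\V_t=0$. We have $J\le a$ and $d_J=0$. Put $d=d_0$ and $b=\dim W_0-d$, so that $a+b+d=n$. Lemmas \ref{values} and \ref{peel} give
$$\dim\U_m/\V_0\le b\binom{a+1}2 .$$

Let $t<J$, $x=x_{m+t+1}$ and $\delta\in\V_t$. The maps $\delta(\cdot,x)$ and $\delta(x,\cdot)$ take values in $I(\V_t)$. By (\ref{left}) the first vanishes on a fixed subspace of codimension at most $a-t$. Since $I(\V_0)=I^-(\V_0)\subseteq D_0$, lemma \ref{kernels} shows that the second vanishes on $I(\V_0)+S_{m+t}$. This subspace has codimension at most $a+b-t$. Hence
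$$\dim\V_t/(\V_t\cap\U_{m+t+1})\le(2a+b-2t)d_t .$$
By lemma \ref{descent}, $\dim I(\V_t\cap\U_{m+t+1})\le d_t-1$. So $d_{t+1}\le d_t-1$, and lemma \ref{peel} gives
$$\dim(\V_t\cap\U_{m+t+1})/\V_{t+1}\le(d_t-1-d_{t+1})\binom{a-t}2 .$$

Put $g_t=d-t-d_t$. Then $0=g_0\le g_1\le\dots\le g_J=d-J$. Adding the three estimates, we get
$$\dim\U_m\le b\binom{a+1}2+\sum_{t=0}^{J-1}(2a+b-2t)(d-t-g_t)+\sum_{t=0}^{J-1}(g_{t+1}-g_t)\binom{a-t}2 .$$
Summation by parts turns the last sum into
$$(d-J)\binom{a-J+1}2+\sum_{t=0}^{J-1}(a-t)g_t .$$
The total coefficient of $g_t$ is now $-(a+b-t)\le0$. Therefore
$$\dim\U_m\le b\binom{a+1}2+\sum_{t=0}^{J-1}(2a+b-2t)(d-t)+(d-J)\binom{a-J+1}2 .$$

Set $\alpha=a-J\ge0$, $\gamma=d-J\ge0$ and $u=\alpha+b+\gamma=n-2J$. Up to $O(n^2)$, the right side equals
$$\tfrac23J^3+J^2u+J(b\alpha+b\gamma+2\alpha\gamma)+\tfrac12\alpha^2(b+\gamma).$$
Here
$$b\alpha+b\gamma+2\alpha\gamma=\tfrac12\bigl(u^2-b^2-(\alpha-\gamma)^2\bigr)\le\tfrac12u^2,\qquad
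\tfrac12\alpha^2(b+\gamma)\le\tfrac2{27}u^3\le\tfrac1{12}u^3 .$$
So the expression is at most
$$\tfrac23J^3+J^2u+\tfrac12Ju^2+\tfrac1{12}u^3=\frac{(2J+u)^3}{12}=\frac{n^3}{12}.\quad\bullet$$

{\bf Remark.} The coboundaries form a space of dimension at most $n^2$. Hence the simple algebras $A=A_c$ satisfy $\dim H^2_{rsym}(A,A)\ge n^3/12-O(n^2)$. For $A=gl_k$ in characteristic $0$, where $n=k^2$, this dimension is $n-1$ \cite{Dz}.

\section{Calculation of the largest component.}

\begin{thm}\label{all}
There is an $n_0$, independent of $\K$, such that for $n\ge n_0$
$$\dim\RS_n=h^2(n-h)+\frac{h^2+3h-2}2,\qquad h=\lceil2n/3\rceil,$$
and $Y_n$ is the only irreducible component of this dimension.
\end{thm}

Throughout this section $n$ is large and $X$ is a component with $\dim X\ge\psi(h)$. In particular $\dim X\ge\frac4{27}n^3$. By proposition \ref{Y} it suffices to show that $X\subseteq Y_n$. We use the notation of section \ref{gen}.

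\subsection{Normal form of the generic product}

\begin{lm}\label{plane}
Let $\pi:V\to Q$ be a linear surjection with $\dim Q\ge3$. Let $B:V\times V\to Q$ be a bilinear map such that $B(x,y)\wedge\pi x\wedge\pi y=0$ for all $x,y$. Then $B(x,y)=\lambda(y)\pi x+\sigma(x)\pi y$ for some $\lambda,\sigma\in V^*$.
\end{lm}

{\bf Proof.} If linear maps $f,g$ satisfy $f(y)\wedge g(y)=0$ for all $y$, and $g$ has rank at least $2$, then $f$ is a scalar multiple of $g$. To see this, compare $y$, $y'$ and $y+y'$ when $g(y),g(y')$ are independent.

Fix $x$ with $\pi x\ne0$ and apply this in $Q/\K\pi x$. We get a scalar $\sigma(x)$ with $B(x,y)\equiv\sigma(x)\pi y$ modulo $\pi x$, for all $y$. Fixing $y$ gives a scalar $\lambda(y)$ in the same way. The required formula then holds whenever $\pi x,\pi y$ are independent. For fixed $y$, the expression $B(x,y)-\lambda(y)\pi x$ is linear in $x$. So $\sigma$ agrees with a linear form on a dense open set, and similarly for $\lambda$. The formula extends by density. $\bullet$

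\begin{prp}\label{normal}
The generic product $\mu$ of $X$ can be written in the form (\ref{nf}) so that the following holds. The spaces $W=V*V$ and $D=\br{V,V}$ both have dimension $n/3+o(n)$. There is a subspace $S$ of dimension $O(\sqrt n)$ with $S*S=W$ and $\br{S,S}=D$.
\end{prp}

{\bf Proof.} In this proof $a=n-\dim W_0$, $d=\dim D_0$ and $b=n-a-d$. Put
$$E_i=S_i+S_i\circ S_i,\qquad E_i^-=S_i+[S_i,S_i],$$
$$a_t=n-\dim E_{m+t},\qquad a_t^-=n-\dim E^-_{m+t}.$$
Then $a_0\le a$ and $a_0^-\le a+b$. By genericity, each of the two sequences decreases strictly until it reaches $0$.

Let $\delta\in\U_{m+t}$ and $x=x_{m+t+1}$. By lemmas \ref{kernels} and \ref{values}, $\delta(\cdot,x)$ is a map $V/E_{m+t}\to W_0$. If it is zero, then $\delta(x,\cdot)=\delta^-(x,\cdot)$ is a map $V/E^-_{m+t}\to D_0$. Since $\U_{m+a}=0$, we obtain
\begin{equation}\label{stair}
\dim\U_m\le\sum_{t=0}^{a-1}\bigl((b+d)a_t+d\,a_t^-\bigr).
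\end{equation}
Using $a_t\le a-t$ and $a_t^-\le a+b-t$, we bound the sum by $F+O(n^2)$, where
\begin{equation}\label{F}
F=a^2d+abd+\tfrac12a^2b=\rho^2(n-\rho)-\tfrac14b^2(n-\rho)-\tfrac12ab^2,\qquad\rho=a+\tfrac b2 .
\end{equation}
Thus $F\le\frac4{27}n^3$. On the other hand, $F\ge\frac4{27}n^3-O(n^{5/2})$ by (\ref{over}). It follows that
$$a=2n/3+o(n),\qquad b=o(n),\qquad d=n/3+o(n).$$

Let $L=\lceil25\sqrt n\rceil$. Suppose that $a_{2L}\le a-3L$ or $a^-_{2L}\le a+b-3L$. Then for $2L\le t<a-L$ our bound on the $t$-th term of (\ref{stair}) improves by at least $dL$. The total improvement is at least $dL(a-3L)>5n^{5/2}$. By (\ref{over}) this gives $\dim X<\frac4{27}n^3$, which is false.

So each of the two sequences drops by less than $3L$ in its first $2L$ steps. Group these steps in $L$ consecutive pairs. We find $i,j\le m+2L-2$ such that
$$\dim E_{i+2}=\dim E_i+2,\qquad\dim E^-_{j+2}=\dim E^-_j+2,$$
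and both $E_i$ and $E_j^-$ have dimension at most $n/3+o(n)$.

The first equality means that $E_{i+2}=E_i+\spn(x_{i+1},x_{i+2})$. So the equation $(x\circ y)\wedge x\wedge y=0$ in $\Lambda^3(V/E_i)$ holds at $(x_{i+1},x_{i+2})$. By genericity it holds for all $x,y$. Lemma \ref{plane} now gives the form (\ref{nf}), with
$$W=V*V\subseteq E_i=S_i+S_i*S_i .$$

In the same way $[x,y]\wedge x\wedge y=0$ in $\Lambda^3(V/E_j^-)$ for all $x,y$. Let $x,y$ be independent modulo $W+E_j^-$. Such pairs are dense, because this subspace has dimension at most $2n/3+o(n)$. The vector $\br{x,y}$ lies both in $W$ and in $E_j^-+\spn(x,y)$, so it lies in $E_j^-$. Therefore
$$D=\br{V,V}\subseteq E_j^-=S_j+\br{S_j,S_j}.$$

We see that $S_i*S_i$ has codimension at most $i$ in $W$, and $\br{S_j,S_j}$ has codimension at most $j$ in $D$. Adjoining at most $2i+2j$ vectors to $S_i+S_j$ gives the required $S$. Finally, $D_0\subseteq S_m+D$, so that
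$$d-m\le\dim D\le\dim W\le n/3+o(n).\quad\bullet$$

\subsection{A numerical lemma}
Put
$$\Phi(a,b,d)=a^2d+abd+b\binom{a+1}2+ab+ad+bd .$$

\begin{lm}\label{num}
Let $a,b,d$ be nonnegative integers with $a+b+d=n$, $a=2n/3+o(n)$ and $b=o(n)$, where $n$ is large.

i) If $b=1$, then $\Phi+a+1=\psi(a+1)\le\psi(h)$, with equality only for $a+1=h$.

ii) If $b\ne1$, then $\Phi+a<\psi(h)$.
\end{lm}

{\bf Proof.} i) The identity is immediate. The difference
$$\psi(j+1)-\psi(j)=\tfrac12(2j+1)(2n-3j)-\tfrac j2+1$$
is positive for $3\le j<2n/3$ and negative for $j\ge2n/3$.

ii) We have $\Phi=F+(a+b)d+\frac32ab$, with $F$ as in (\ref{F}). Substituting $a+b/2=2n/3+\theta$, we get
$$\Phi+a=\tfrac4{27}n^3+\tfrac29n^2+n\Bigl(\tfrac{10}9-(\theta+\tfrac16)^2-\tfrac5{12}(b-1)^2\Bigr)+o(n)(1+\theta^2+b^2).$$
For $b=1$ and $a=h-1$ we have $|\theta+\frac16|\le\frac13$. So $\psi(h)\ge\frac4{27}n^3+\frac29n^2+n-o(n)$.

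For $b\ne1$ the sum $(\theta+\frac16)^2+\frac5{12}(b-1)^2$ is at least $\frac5{12}$, and it is at least a fixed positive multiple of $1+\theta^2+b^2$. Hence $\Phi+a\le\frac4{27}n^3+\frac29n^2+\frac{25}{36}n+o(n)$. $\bullet$

\subsection{Proof of theorem \ref{all}}
Write $\mu$ as in proposition \ref{normal}. Now let
$$a=\dim V/W,\qquad b=\dim W/D,\qquad d=\dim D .$$
Lemma \ref{num} applies to these numbers, and (\ref{ab}), (\ref{N}) hold by lemma \ref{ident}. Let $r$ be the largest rank among the linear maps
\begin{equation}\label{defect}
W\to W,\ \ w\mapsto N(w,y),\qquad\text{and}\qquad D\to W,\ \ w\mapsto y*w\qquad(y\in V).
\end{equation}

Choose new vectors $y_1,\dots,y_a$ with coordinates algebraically independent over $k(\mu,\lambda,\sigma)$. They span a complement to $W$, and the rank $r$ is attained at $y=y_1$. The equalities $S*S=W$ and $\br{S,S}=D$ are open conditions on a generating tuple of $S$. So they hold for $S=\spn(y_1,\dots,y_q)$ with some $q=O(\sqrt n)$.

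The point $\mu$ is still generic on $X$ over $k(y_1,\dots,y_a)$. Hence $\dim X$ is at most the transcendence degree, over this field, of any data from which $\mu$ can be computed rationally. We call this degree the number of parameters. Consider the following data.

\begin{enumerate}
\item[(A)] The flag $D\subseteq W$, with at most $ab+ad+bd$ parameters. We fix vectors $v_1,\dots,v_b$, rational over its field of definition, that form a basis of $W$ modulo $D$.
\item[(B)] The forms $\lambda,\sigma$, with at most $2n$ parameters.
\item[(C)] The maps (\ref{defect}) for $y=y_1,\dots,y_q$. These are $2q$ maps of rank at most $r$, with at most $4qrn$ parameters.
\item[(D)] The vectors $y_i*y_j\in W$ for $i\le j$, the vectors $\br{y_i,y_j}\in D$ for $i<j$, and the vectors $\br{y_i,v_l}\in D$.
\end{enumerate}
The bounds for (A) and (D) add up to $\Phi=\Phi(a,b,d)$.

Call (A), (B), (C) and the vectors of (D) with $i\le q$ the \emph{initial data}. They determine $x*y$ whenever $x$ or $y$ lies in $S$. Indeed, for $y\in S$, (B) and (C) give $w*y$ for $w\in W$ and $y*w$ for $w\in D$. The vectors of (D) with $i\le q$ then give $y*v_l$, $y*y_j$ and $y_j*y$.

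Now use (\ref{N}). For $z,x\in S$ and arbitrary $y$, it expresses $N(z*x,y)$ through the initial data. For $x,y\in S$ and arbitrary $z$, it does the same for $z*\br{x,y}$. Since $S*S=W$ and $\br{S,S}=D$, \emph{the initial data determine $N$ on $W\times V$, and $*$ on $W\times V$ and on $V\times D$.} The rest of (D) then determines $*$ completely, and with it $\mu$.

\emph{The case $r>0$ is impossible.} For $q<i<j$, identity (\ref{N}) gives
$$N(y_i*y_j,\,y_1)=N(y_i*y_1,\,y_j)+y_i*\br{y_j,y_1},$$
$$y_1*\br{y_i,y_j}=N(y_1*y_i,\,y_j)-N(y_1*y_j,\,y_i).$$
Both right sides are determined by the initial data, and one of the maps (\ref{defect}) has rank $r$ at $y_1$. So for each such pair, either $y_i*y_j$ or $\br{y_i,y_j}$ satisfies $r$ independent linear equations whose coefficients are given by the initial data. Therefore
$$\dim X\le\Phi+2n+4qrn-r\binom{a-q}2<\Phi<\psi(h),$$
a contradiction.

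Thus $r=0$, that is,
\begin{equation}\label{zero}
w*y=\tau(y)w\quad(w\in W,\ y\in V),\qquad V*D=0 ,
\end{equation}
and (C) carries no parameters. It remains to look at $\lambda$ and $\sigma$.

\emph{Suppose that $\lambda\ne0$ and $\sigma\ne0$.} By (\ref{ab}), $\sigma$ does not vanish on $W$, and $\sigma(y_i*y_j)=-\sigma(y_i)\lambda(y_j)$. This is one nontrivial equation for each $i\le j$. So $\dim X\le\Phi+2n-\binom{a+1}2<\psi(h)$, a contradiction.

\emph{Suppose that $\lambda=0$.} By (\ref{ab}), $\sigma(W)=0$, so (B) has at most $a$ parameters. Then $\dim X\le\Phi+a<\psi(h)$ by lemma \ref{num}, again a contradiction.

Hence $\sigma=0$ and $\tau=\lambda$. By (\ref{ab}), $\lambda(D)=0$. If $\lambda(W)=0$, we get $\dim X\le\Phi+a<\psi(h)$ as before. So there is a $w\in W$ with $\lambda(w)\ne0$. For every $w'\in W$, (\ref{zero}) gives
$$\lambda(w')w-\lambda(w)w'=\br{w,w'}\in D .$$
It follows that $b=1$. Now (B) has at most $a+1$ parameters, and
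$$\psi(h)\le\dim X\le\Phi+a+1=\psi(a+1).$$
By lemma \ref{num}, $a+1=h$. Together with (\ref{zero}), this shows that $\mu$ is one of the products defined by (\ref{fam}). The variety $Y_n$ is defined over $k$ and contains the generic point of $X$. Therefore $X\subseteq Y_n$. $\bullet$

\end{document}
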